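# A short proof that Team-Fictitious Play reaches near team-Nash equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donmez, Arslantas and Sayin proved that Team-Fictitious Play and its independent variant almost surely reach an approximate team-Nash equilibrium in zero-sum potential team games. Their proof uses epochs, a coupling with a frozen process, and the limit-set theory of differential inclusions. We give a one-page proof from a matrix identity, the tangent inequality for a convex function, and the convergence of $L^2$-bounded martingales. It treats both variants at once and needs fewer assumptions on the step sizes.

## 1. The theorem

**The game.** Finitely many agents with finite action sets are divided into $T$ teams. Team $m$ has joint action set $S^m$, and $A=\prod_m S^m$. In a *zero-sum potential team game*, each team has a potential $\phi^m:A\to\mathbb R$. This means that a unilateral deviation by a member changes that member's payoff and $\phi^m$ by the same amount. The potentials satisfy

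$$
\phi^m(a)=\sum_{\ell\ne m}\phi^{m\ell}(a^m,a^\ell),\qquad \sum_m\phi^m(a)=0\qquad(a\in A).
$$

Let $\bar\phi$ be the largest absolute value taken by any $\phi^{m\ell}$.

Put $V=\prod_m\mathbb R^{S^m}$, and let $\Pi=\prod_m\Delta(S^m)\subset V$ be the set of profiles of team strategies. Distributions are row vectors, and actions are identified with point masses. Extend each $\phi^{m\ell}$ bilinearly. Fix a temperature $\tau>0$. For $x\in V$ and $s\in S^m$, define

$$
q^m_x(s)=\sum_{\ell\neq m}\phi^{m\ell}(s,x^\ell),\qquad
\mu^m(x)(s)=\frac{e^{q^m_x(s)/\tau}}{\sum_{s'\in S^m}e^{q^m_x(s')/\tau}} .
$$

The *team-Nash gap* of $\pi\in\Pi$ is

$$
\mathrm{TNG}(\pi)=\sum_m\Big(\max_{s\in S^m}q^m_\pi(s)-\phi^m(\pi)\Big),
$$

where $\phi^m(\pi)=\sum_{\ell\ne m}\phi^{m\ell}(\pi^m,\pi^\ell)$.

**The dynamics.** As in [1], the agents hold common beliefs $\pi_k\in\Pi$. The initial data $\pi_0\in\Pi$ and $a_{-1}\in A$ are arbitrary. At stage $k\ge0$, some agents revise their actions and the others repeat theirs.

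- In *Team-FP*, one uniformly chosen agent in each team revises.
- In *Independent Team-FP*, each agent revises independently with probability $\delta\in(0,1)$.

A revising agent plays the logit response to its teammates' previous actions and to the beliefs about the other teams. By the potential property, this amounts to drawing its own coordinate from $\mu^m(\pi_k)$ conditioned on its teammates' previous actions. Once the profile $a_k$ is played, the beliefs become

$$
\pi_{k+1}=\pi_k+\alpha_k(a_k-\pi_k), \tag{1}
$$

with deterministic step sizes $\alpha_k\in[0,1]$.

Let $P^m(x)$ be the transition matrix on $S^m$ that this rule defines for beliefs $x\in V$. If $\mathcal F_k$ is the history before stage $k$, then

$$
\mathbb E[a^m_k\mid\mathcal F_k]=a^m_{k-1}P^m(\pi_k). \tag{2}
$$

The matrix $P^m(x)$ is smooth in $x$. It is irreducible, because every change of a single agent's action has positive probability. Let $\nu^m(x)$ be its stationary distribution. Write $\mu=(\mu^m)_m$ and $\nu=(\nu^m)_m$, and put

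$$
\lambda=\sup_{m,\ \pi\in\Pi}\|\nu^m(\pi)-\mu^m(\pi)\|_1 .
$$

**Theorem 1.** *Suppose that $(\alpha_k)$ is nonincreasing, $\sum_k\alpha_k=\infty$ and $\sum_k\alpha_k^2<\infty$. Then, under either dynamics, almost surely*

$$
\limsup_{k\to\infty}\mathrm{TNG}(\pi_k)\le c:=\tau\log|A|+T(T-1)\,\bar\phi\,\lambda .
$$

## 2. Previous results and what is new

Donmez, Arslantas and Sayin [1, Theorem 4.2] proved that, almost surely,

$$
\limsup_{k\to\infty}\mathrm{TNG}(\pi_k)\le
\begin{cases}
\tau\log|A| & \text{for Team-FP,}\\
\tau\log|A|+T^2\bar\phi\,\Lambda(\delta,\epsilon) & \text{for Independent Team-FP.}
\end{cases}
\tag{3}
$$

Here $\epsilon>0$ is a lower bound on all logit probabilities. The quantity $\Lambda(\delta,\epsilon)$, taken from [2], tends to $0$ with $\delta$. It bounds the $\ell^1$ distance between the stationary distributions of classical and independent log-linear learning. Besides the two summability conditions, they assume $\alpha_k/\alpha_{k+1}\to1$ and $\alpha_k-\alpha_{k+1}\ge\alpha_k\alpha_{k+1}$.

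Theorem 1 implies their theorem in full:

- Their last condition makes $(\alpha_k)$ nonincreasing. It also forces $\alpha_k\le1/(k+1)$, whereas Theorem 1 allows $\alpha_k=(k+1)^{-\gamma}$ for every $\gamma\in(1/2,1]$.
- For Team-FP, $\lambda=0$. Indeed, resampling one coordinate from its conditional law under $\mu^m(x)$ preserves $\mu^m(x)$, so $\nu=\mu$.
- For Independent Team-FP, $\mu^m(\pi)$ and $\nu^m(\pi)$ are exactly the two stationary distributions that $\Lambda$ compares, for the potential $q^m_\pi$. So $\lambda\le\Lambda(\delta,\epsilon)$ for every valid choice of $\Lambda$. Section 4 derives an explicit choice, so nothing is imported from [2].

To our knowledge, the only previous proof of (3) is the one in [1, Appendices A and B]. It cuts time into epochs and compares the play with a process whose beliefs are frozen in each epoch, using a coupling lemma from [2]. For a fixed epoch length the resulting error bound does not vanish, so the error is absorbed into a set-valued map. The proof then applies the theory of perturbed solutions and internally chain transitive sets of differential inclusions [3], with a truncated Lyapunov function. Finally, it lets the epoch length tend to infinity.

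There are also general methods for Markov noise, based on the Poisson equation [4]. Benaïm and Raimond [5] combine this technique with differential inclusions to analyze a related Markovian fictitious play in two-player games. Liu, Xie and Zhang [6] combine a Poisson-corrected Lyapunov function with an almost-supermartingale theorem, for contractive iterations driven by a fixed chain.

**What is new** is the proof in Section 3. A two-term identity shows that the accumulated noise converges. Shifting the beliefs by the tail of that series removes the noise exactly, and convexity then leaves a scalar recursion. The proof needs no epochs, coupling, mixing estimate, continuous-time limit or almost-supermartingale theorem. Beyond calculus and elementary facts about finite Markov chains, it uses only that an $L^2$-bounded martingale converges almost surely. Section 5 gives two consequences that are not in [1]: a rate, and convergence of the Team-FP beliefs to a single point.

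The individual devices are classical. The matrix in Lemma 2 is Kemeny's generalized fundamental matrix [7]. Lemma 3 is a finite-state form of the Poisson-equation argument of Métivier and Priouret [4]. The shift is the perturbed-state idea from stochastic approximation [8]. The function $L$ appears in [1], and is the standard Lyapunov function for smooth fictitious play [9] without its entropy term. We prove everything we use about them.

## 3. Proof of Theorem 1

### Step 1. The accumulated noise converges

**Lemma 2.** *Let $P$ be an irreducible stochastic matrix with stationary distribution $\nu$, and let $J$ be the all-ones matrix. Then $Z=(I-P+J)^{-1}$ exists, and every probability vector $p$ satisfies*

$$
p-\nu=(p-pP)Z .
$$

*Proof.* Suppose $(I-P+J)g=0$ for a column vector $g$. Multiplying on the left by $\nu$ shows that the entries of $g$ sum to zero. Hence $Jg=0$ and $g=Pg$. The set where $g$ is maximal is then closed under transitions, so $g$ is constant by irreducibility. Thus $g=0$, and $Z$ exists. Finally, $(p-\nu)J=0$ gives $(p-\nu)(I-P+J)=p-pP$. ∎

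**Lemma 3.** *The series $\sum_k\alpha_k\big(a_k-\nu(\pi_k)\big)$ converges almost surely.*

*Proof.* Fix a team and drop its index. By Cramer's rule, $Z(x)=(I-P(x)+J)^{-1}$ is smooth in $x$, hence bounded and Lipschitz on the compact convex set $\Pi$. Write $P_k,\nu_k,Z_k$ for the values at $\pi_k$. By (1), $Z_k=O(1)$ and $Z_{k+1}-Z_k=O(\alpha_k)$, with deterministic constants. Lemma 2 with $p=a_{k-1}$ rearranges to

$$
a_k-\nu_k=(a_k-a_{k-1}P_k)Z_k+(a_k-a_{k-1})(I-Z_k). \tag{4}
$$

Multiply by $\alpha_k$ and sum over $k$.

The first terms sum to a martingale, by (2) and because $Z_k$ is $\mathcal F_k$-measurable. Its increments are $O(\alpha_k)$, so it is bounded in $L^2$ and converges almost surely.

For the second terms, put $C_k=\alpha_k(I-Z_k)$ and sum by parts:

$$
\sum_{k=0}^n(a_k-a_{k-1})C_k=a_nC_n-a_{-1}C_0+\sum_{k=0}^{n-1}a_k(C_k-C_{k+1}).
$$

This converges, since $C_n\to0$ and $C_k-C_{k+1}=O(\alpha_k-\alpha_{k+1}+\alpha_k^2)$ is absolutely summable. ∎

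### Step 2. A drift inequality

For $x,y\in V$, define

$$
B(y,x)=\sum_m\sum_{\ell\ne m}\phi^{m\ell}(y^m,x^\ell),\qquad
L(x)=\tau\sum_m\log\sum_{s\in S^m}e^{q^m_x(s)/\tau}.
$$

The form $B$ is bilinear. Averaging the zero-sum condition under the product of the $\pi^m$ gives $B(\pi,\pi)=\sum_m\phi^m(\pi)=0$ for every $\pi\in\Pi$. Therefore

$$
\mathrm{TNG}(\pi)=\sum_m\max_s q^m_\pi(s)\le L(\pi). \tag{5}
$$

The function $L$ is a sum of log-sum-exp functions of linear forms, so it is convex. Its derivative at $x$ is $v\mapsto B(\mu(x),v)$. The tangent inequality reads

$$
L(x)-L(y)\le B(\mu(x),\,x-y)\qquad(x,y\in V). \tag{6}
$$

Let $\pi\in\Pi$. Since $L(0)=\tau\log|A|$, taking $x=\pi$ and $y=0$ gives

$$
-B(\mu(\pi),\pi)\le\tau\log|A|-L(\pi).
$$

Since $\mu(\pi)\in\Pi$, we have $B(\mu(\pi),\mu(\pi))=0$, and so

$$
B(\mu(\pi),\nu(\pi))=B\big(\mu(\pi),\nu(\pi)-\mu(\pi)\big)\le T(T-1)\bar\phi\lambda .
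$$

Adding these two inequalities yields

$$
B\big(\mu(\pi),\,\nu(\pi)-\pi\big)\le c-L(\pi). \tag{7}
$$

### Step 3. Removing the noise

Fix a sample path on which the series in Lemma 3 converges, and set

$$
x_k=\pi_k+\sum_{j\ge k}\alpha_j\big(a_j-\nu(\pi_j)\big)\in V,\qquad d_k=\nu(\pi_k)-\pi_k .
$$

By (1), $x_{k+1}=x_k+\alpha_kd_k$. The vectors $d_k$ are bounded, and both $x_k-\pi_k$ and $x_{k+1}-\pi_k$ tend to $0$. By (6) and then (7),

$$
L(x_{k+1})-L(x_k)\le\alpha_kB\big(\mu(x_{k+1}),d_k\big)\le\alpha_k\big(c-L(x_k)+e_k\big), \tag{8}
$$

where

$$
e_k=B\big(\mu(x_{k+1})-\mu(\pi_k),\,d_k\big)+L(x_k)-L(\pi_k).
$$

Both $\mu$ and $L$ have bounded derivatives on $V$, so they are Lipschitz and $e_k\to0$.

For any real sequence $(u_k)$ and any constant $b$,

$$
u_{k+1}\le(1-\alpha_k)u_k+\alpha_k\big(b+o(1)\big)\quad\Longrightarrow\quad\limsup_k u_k\le b. \tag{9}
$$

Indeed, for each $b'>b$ we have $u_{k+1}-b'\le(1-\alpha_k)(u_k-b')$ from some index $N$ on, and $\prod_{k\ge N}(1-\alpha_k)=0$ because $\sum_k\alpha_k=\infty$.

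By (8) and (9), $\limsup_k L(x_k)\le c$. Since $L(\pi_k)-L(x_k)\to0$, inequality (5) gives $\limsup_k\mathrm{TNG}(\pi_k)\le c$. This proves Theorem 1. ∎

## 4. An explicit choice of $\Lambda$

The existence of $\Lambda$ is quoted in [1] from [2]. We include a direct proof.

**Proposition 4.** *Consider Independent Team-FP for a team $m$ of $n$ agents whose logit probabilities at $\pi$ are all at least $\epsilon>0$. Then*

$$
\|\nu^m(\pi)-\mu^m(\pi)\|_1\le 2n(n-1)(n/\epsilon)^n\,\delta .
$$

By compactness, a single $\epsilon>0$ works for all teams and all $\pi\in\Pi$. The right side, with $n$ the largest team size, is therefore a valid $\Lambda(\delta,\epsilon)$.

*Proof.* Drop $m$ and $\pi$ from the notation. Let $G$ be the Team-FP transition matrix, so that $\mu G=\mu$. Let $Q$ be the Independent Team-FP matrix conditioned on at least one agent revising. Since $P=(1-\delta)^nI+(1-(1-\delta)^n)Q$, we have $\nu Q=\nu$.

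Given the identity of the lowest-indexed reviser, the probability that another agent revises is at most $(n-1)\delta$. Given that exactly one agent revises, the transition matrix is $G$. Hence $Q=(1-\eta)G+\eta R$, with $R$ stochastic and $0\le\eta\le(n-1)\delta$. It follows that

$$
\|\nu-\nu G\|_1=\eta\|\nu R-\nu G\|_1\le2(n-1)\delta .
$$

Selecting the $n$ agents in order shows that every entry of $G^n$ is at least $\theta=(\epsilon/n)^n$. The vector $v=\nu-\mu$ satisfies $vJ=0$, so $\|vG^n\|_1=\|v(G^n-\theta J)\|_1\le(1-\theta)\|v\|_1$. Therefore

$$
\theta\|v\|_1\le\|v-vG^n\|_1=\|\nu-\nu G^n\|_1\le n\|\nu-\nu G\|_1\le2n(n-1)\delta. \qquad ∎
$$

## 5. Two further consequences

Neither result in this section is needed for (3).

**Corollary 5.** *If $\alpha_k=1/(k+1)$, then under either dynamics*

$$
\mathbb E\big[(\mathrm{TNG}(\pi_k)-c)_+\big]=O(k^{-1/2}),
$$

*with a constant depending on the game, $\tau$ and $\delta$.*

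*Proof.* In the proof of Lemma 3, the tail from index $k$ of the martingale series has $L^2$ norm $O(k^{-1/2})$. The tail of the other series is $O(1/k)$. Thus $\mathbb E\|x_k-\pi_k\|=O(k^{-1/2})$. Since $\mu$ and $L$ are Lipschitz, $e_k=O(\|x_k-\pi_k\|+\alpha_k)$, so $\mathbb E|e_k|=O(k^{-1/2})$.

Multiplying (8) by $k+1$ and telescoping gives $k(L(x_k)-c)\le\sum_{j<k}e_j$. By (5),

$$
(\mathrm{TNG}(\pi_k)-c)_+\le|L(\pi_k)-L(x_k)|+\frac1k\sum_{j<k}|e_j| .
$$

Taking expectations proves the claim. ∎

**Corollary 6.** *Under Team-FP with step sizes as in Theorem 1, $\pi_k$ converges almost surely to the unique $\pi^*\in\Pi$ satisfying $\pi^*=\mu(\pi^*)$. This is the logit equilibrium of the game whose players are the teams.*

*Proof.* Let $H$ and $D$ denote entropy and relative entropy, each summed over the teams. The definition of $\mu$ gives

$$
\tau D\big(y\,\|\,\mu(x)\big)=L(x)-B(y,x)-\tau H(y)\qquad(x,y\in\Pi). \tag{10}
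$$

Write $\mu_k=\mu(\pi_k)=\nu(\pi_k)$. Taking $x=\pi_k$ and $y=\mu_k$ in (10) gives $B(\mu_k,d_k)=\tau H(\mu_k)-L(\pi_k)$. Hence (8) holds with $\tau H(\mu_k)$ in place of $c$.

Define $y_k\in\Pi$ by $y_0=\pi_0$ and $y_{k+1}=(1-\alpha_k)y_k+\alpha_k\mu_k$. By concavity of $H$, the sequence $L(x_k)-\tau H(y_k)$ satisfies the hypothesis of (9) with $b=0$. So does $\|x_k-y_k\|$, because

$$
x_{k+1}-y_{k+1}=(1-\alpha_k)(x_k-y_k)+\alpha_k(x_k-\pi_k).
$$

Thus $y_k-\pi_k\to0$, and uniform continuity gives $\limsup_k\big(L(\pi_k)-\tau H(\pi_k)\big)\le0$. By (10) with $x=y$, every limit point $\pi$ of $(\pi_k)$ satisfies $D(\pi\|\mu(\pi))=0$, so it is a fixed point of $\mu$.

If $y$ and $z$ are fixed points, then (10) gives $L(y)=\tau H(y)$ and $L(z)=\tau H(z)$. Using (10) again,

$$
\tau D(y\|z)+\tau D(z\|y)=-B(y,z)-B(z,y)=-4B\Big(\frac{y+z}2,\frac{y+z}2\Big)=0 .
$$

Hence $y=z$. The sequence $(\pi_k)$ lies in a compact set and has only one limit point, so it converges. ∎
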